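\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SF}{\operatorname{SF}}

\begin{document}

\title{The monodromy of the phase factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14D05, 32S40, 53D45, 17B69}

\begin{abstract}
Milanov proved that the phase factors $B_{\alpha,\beta}(t,\lambda,\mu)$ of an
isolated singularity in an odd number of variables are compatible with the
monodromy representation, as long as $\mu$ stays close to $\lambda$. Our
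first result gives the exact monodromy of their logarithms for all
$\lambda\neq\mu$. It holds for every Frobenius manifold, semisimple or not,
and for periods twisted by any complex parameter. Our second result is that
for a singularity in any number of variables the periods of the phase form
are $2\pi\sqrt{-1}$ times linking numbers. Finally, we find exactly which
integers occur in Milanov's theorem. In particular, the periods of Givental's
phase form $\W_{\alpha,\beta}$ form the group generated by the numbers
$2\pi\sqrt{-1}\,(\alpha|\varphi)(\beta|\varphi)$, where $\varphi$ is a
vanishing cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Givental \cite{G2} used the period integrals of an isolated singularity to
attach a vertex operator $\Gamma^\alpha(t,\lambda)$ to each cycle $\alpha$ of
the Milnor fiber. The composition
$\Gamma^\alpha(t,\lambda)\Gamma^\beta(t,\mu)$ differs from the normally
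ordered product by a scalar $B_{\alpha,\beta}=e^{\Omega_{\alpha,\beta}}$, the
{\em phase factor}. It is defined by a series at $\lambda=\infty$, while in
the applications one needs it near the critical values. The continuation is
governed by a closed 1-form, the {\em phase form}, so one has to know the
periods of this form. For simple singularities Givental proved that they
belong to $2\pi\sqrt{-1}\,\ZZ$. This fact underlies the construction of
Hirota equations and of W-constraints in \cite{G2,GM,FGM,BM}.

Milanov \cite[Theorem 2.3]{M1} extended the integrality to every isolated
singularity in an odd number of variables. He proved that if $\alpha,\beta$
are integral cycles, and $\lambda,\mu$ travel together along a loop with
monodromy $w$, keeping their difference small and constant, then
$\Omega_{\alpha,\beta}$ turns into $\Omega_{w\alpha,w\beta}$ plus an integer
multiple of $2\pi\sqrt{-1}$. The theory was developed further by Milanov and
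Saito \cite{MS}, and it is an essential part of the recent construction of
Hirota equations for the simple elliptic singularities \cite{M2}. To our
knowledge, the general results available so far assume that the Frobenius
structure is semisimple and that $\mu$ stays near $\lambda$.

Our first result removes both assumptions. For an arbitrary Frobenius
manifold we continue the phase factors to all $\lambda\neq\mu$ off the
discriminant, we give a necessary and sufficient condition for them to define
a global pairing of two lattices, and we compute the monodromy of
$\Omega_{\alpha,\beta}$ exactly. We allow the twisted periods of
\cite{G1,Du,CM}, so singularities in an even number of variables are covered
too. Our second result explains the integrality in singularity theory: a
period of the phase form is $2\pi\sqrt{-1}$ times the linking number of the
cycles swept out by $\alpha$ and $\beta$. Our third result is the sharp form
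of Milanov's theorem in its original setting. We describe all the integers
that occur in it, and we obtain the exact group of periods for every pair of
complex cycles. For an even number of variables we prove the analogue of this
third result only up to finite index.

The method is to let $\lambda$ and $\mu$ move independently. The defining
series converges when $\lambda$ is large and $\mu$ is {\em anywhere}, so it
is automatically compatible with the monodromy in $\mu$. The series for the
opposite ordering is compatible with the monodromy in $\lambda$. The two have
the same differential, hence everything is determined by one connection
constant. Several ingredients have a counterpart in \cite{M1}: formula (4.2)
there gives $\partial_\lambda\Omega_{\alpha,\beta}$, Lemma 4.2 identifies the
connection constant with the Seifert form, and Section 4.4 computes the
integer for certain loops around one critical value. The relation between the
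Euler pairing and twisted periods was studied in the semisimple case in
\cite{Du,CM}. We prove the more general versions that we need directly.

\section{Statement of the main results}

\subsection{Period vectors}
Put $\ii=\sqrt{-1}$. Let $M$ be a connected Frobenius manifold of dimension
$N$ and conformal dimension $D$, with flat pairing $(\ ,\ )$, Levi--Civita
connection $\nabla$, multiplication $\bullet$, and Euler field $E$. We use the
pairing to identify $TM$ and $T^*M$. The operator $U=E\bullet$ is
self-adjoint and the operator $\theta=\nabla E-(1-D/2)$ is skew-adjoint. Let
$\Sigma_t$ be the spectrum of $U$ at $t\in M$, and put
\[
r(t)=\max\{|u| : u\in\Sigma_t\},\qquad
S'=\{(t,\lambda)\in M\times\CC : \lambda\notin\Sigma_t\}.
\]
Fix $m\in\CC$. We consider sequences of vector fields $I^{(k)}(t,\lambda)$,
$k\in m+\ZZ$, holomorphic on open subsets of $S'$, such that
\begin{align}
\label{de1}
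\nabla_vI^{(k)}=-v\bullet I^{(k+1)},&\qquad
\partial_\lambda I^{(k)}=I^{(k+1)},\\
\label{de2}
(\lambda-U)I^{(k+1)}&=\big(\theta-k-\tfrac12\big)I^{(k)}.
\end{align}
Each $I^{(k)}$ is horizontal for the second structure connection with
parameter $k$, which is flat (see \cite{Du,CM}). The operator
$\partial_\lambda$ maps the horizontal sections for $k$ to those for $k+1$,
and by \eqref{de2} it is bijective for $\operatorname{Re}k\ll0$. So the
sequences form a local system $\mathcal H_m$ of rank $N$ on $S'$. We write
$I^{(k)}_\alpha$ for the members of a local section $\alpha$.

Choose $t_0\in M$ at which the cardinality of $\Sigma:=\Sigma_{t_0}$ is
maximal. Let $\hh_m$ be the space of sections of $\mathcal H_m$ over the ray
$\{t_0\}\times(r(t_0),\infty)$. Let $W_m\subset\operatorname{GL}(\hh_m)$ be
the monodromy group, and $\sigma\in W_m$ the monodromy along a large
counterclockwise circle. There are two pairings between $\hh_m$ and
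$\hh_{-m}$. The {\em intersection pairing}
\begin{equation}\label{int}
(\alpha|\beta)=\big(I^{(m)}_\alpha(t,\lambda),
(\lambda-U)I^{(-m)}_\beta(t,\lambda)\big)
\end{equation}
is locally constant on $S'$ (see Section \ref{sec:conv}). To define the other
one, put $t=t_0$ and let $\Phi(s)$ be a solution, on the universal cover of
$\CC^*$, of
\begin{equation}\label{qde}
\partial_s\Phi=-(U+\theta/s)\Phi.
\end{equation}
This is the equation of Dubrovin's connection in the variable $z=-1/s$. For
$\operatorname{Re}\lambda\gg0$ put
\begin{equation}\label{hankel}
I^{(k)}(t_0,\lambda)=\frac1{2\pi\ii}\int e^{\lambda s}s^{k-1/2}\Phi(s)\,ds,
\end{equation}
where the contour runs around $0$ from $\infty e^{-\pi\ii}$ to
$\infty e^{\pi\ii}$. This identifies the solutions of \eqref{qde} with
$\hh_m$ (see Section \ref{sec:t1}). If $\Phi_1,\Phi_2$ correspond to
$\alpha\in\hh_m$, $\beta\in\hh_{-m}$, then the {\em Euler pairing} is
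\begin{equation}\label{euler}
\chi(\alpha,\beta)=\frac{e^{\pi\ii m}}{2\pi}
\big(\Phi_1(s),\Phi_2(e^{-\pi\ii}s)\big).
\end{equation}
It is independent of $s$ by \eqref{qde}. Up to the factor $e^{\pi\ii m}$, it
is the Euler pairing of \cite{CM}.

\subsection{The phase factors}
Let
\[
Y=\{(t,\lambda,\mu) : (t,\lambda)\in S',\ (t,\mu)\in S',\ \lambda\neq\mu\},
\]
and let $Y_+,Y_-\subset Y$ be given by $|\lambda|>\max(|\mu|,r(t))$ and
$|\mu|>\max(|\lambda|,r(t))$ respectively. From now on $\alpha$ is a local
section of $\mathcal H_m$ evaluated at $(t,\lambda)$, and $\beta$ is a local
section of $\mathcal H_{-m}$ evaluated at $(t,\mu)$. Put
\begin{equation}\label{series}
\Omega^+_{\alpha,\beta}=-\sum_{j\geq0}(-1)^j
\big(I^{(m+j)}_\alpha,I^{(-m-j-1)}_\beta\big),\qquad
\Omega^-_{\alpha,\beta}=\sum_{j<0}(-1)^j
\big(I^{(m+j)}_\alpha,I^{(-m-j-1)}_\beta\big).
\end{equation}
The {\em transposition} $(m,\alpha,\lambda)\leftrightarrow(-m,\beta,\mu)$
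exchanges the two series. For $m=0$ they are the series
$\Omega_{\alpha,\beta}(t,\lambda,\mu)$ and
$\Omega_{\beta,\alpha}(t,\mu,\lambda)$ of \cite{M1}. We define the
{\em phase form} on $Y$ by
\begin{equation}\label{pf}
\W_{\alpha,\beta}=I^{(m)}_\alpha\bullet I^{(-m)}_\beta
-\big(I^{(m)}_\alpha,I^{(-m)}_\beta\big)d\mu
+\big(I^{(m)}_\alpha,(\mu-U)I^{(-m)}_\beta\big)
\frac{d\lambda-d\mu}{\lambda-\mu},
\end{equation}
where the first term is viewed as a 1-form on $M$. When $m=0$ and
$\lambda-\mu$ is constant, this is the phase form of \cite{G2,M1}, pulled
back along $(t,\mu)\mapsto t-\mu\mathbf 1$.

Fix real numbers $\lambda_0>\mu_0>r(t_0)$ and put $y_+=(t_0,\lambda_0,\mu_0)$,
$y_-=(t_0,\mu_0,\lambda_0)$. Let $h$ be the path from $y_+$ to $y_-$ along
which $\lambda$ and $\mu$ make a clockwise half-turn about their midpoint.

\begin{theorem}\label{t1}
The series $\Omega^\pm_{\alpha,\beta}$ define holomorphic primitives of
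$\W_{\alpha,\beta}$ on $Y_\pm$, which depend only on the local sections
$\alpha,\beta$. They extend analytically along every path in $Y$. If
$\Omega^+_{\alpha,\beta}$ is continued along $h$, then
\begin{equation}\label{conn}
\Omega^-_{\alpha,\beta}-\Omega^+_{\alpha,\beta}=2\pi\ii\,\chi(\alpha,\beta).
\end{equation}
\end{theorem}

\subsection{Analytic extension}
Let $c$ be a loop in $Y$ based at $y_+$. Let $w_1\in W_m$ and $w_2\in W_{-m}$
be the monodromy transformations along its two projections to $S'$. Put
\begin{equation}\label{delta}
\delta_c(\alpha,\beta)=\frac1{2\pi\ii}\Big(\int_c\W_{\alpha,\beta}
+\Omega^+_{\alpha,\beta}(y_+)-\Omega^+_{w_1\alpha,w_2\beta}(y_+)\Big).
\end{equation}
By Theorem \ref{t1}, this does not change when the base point moves in $Y_+$.
Given a loop $C$ in $S'$ based at $(t_0,\mu_0)$, take $\lambda_0$ close to
$\mu_0$. Let $\widetilde C$ be the loop in $Y$ along which $(t,\mu)$ follows
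$C$ and $\lambda-\mu$ is constant. We write $\delta_C$ for
$\delta_{\widetilde C}$. Milanov's theorem says that
$\delta_C(\alpha,\beta)\in\ZZ$ for integral cycles of a singularity, with
$m=0$.

A {\em simple loop} will mean a smooth counterclockwise simple closed curve
in $\{|x|\leq\mu_0\}\setminus\Sigma$ based at $\mu_0$. It may enclose any
subset of $\Sigma$. Our main result is the following.

\begin{theorem}\label{t2}
Let $M$ be any connected Frobenius manifold and $m$ any complex number.
\begin{enumerate}
\item[a)] Let $Q\subset\hh_m$ and $Q'\subset\hh_{-m}$ be monodromy invariant
subgroups, and let $\mathcal Q,\mathcal Q'$ be the local systems on $Y$ that
they define via $(t,\lambda)$ and $(t,\mu)$. There is a morphism of sheaves
of abelian groups
\[
B:\mathcal Q\otimes\mathcal Q'\to\mathcal O_Y^*,\qquad
B_{\alpha,\beta}=e^{\Omega^\pm_{\alpha,\beta}}\ \mbox{ on }Y_\pm,
\]
if and only if $\chi(Q,Q')\subset\ZZ$. In this case, near any point of the
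diagonal $\lambda=\mu$ over $S'$, the function
$(\lambda-\mu)^{-(\alpha|\beta)}B_{\alpha,\beta}$ is holomorphic and non-zero.
\item[b)] Suppose that $M$ is simply connected. Let $w_1\in W_m$,
$w_2\in W_{-m}$, and let $\delta$ be a bilinear form. There is a loop $c$ in
$Y$ with monodromy $(w_1,w_2)$ and $\delta_c=\delta$ if and only if
\[
\delta(\alpha,\beta)=\chi(w_1\alpha-\alpha,\beta)
+\sum_{w\in W_m}n_w\,(w\alpha|\beta)
\]
for some integers $n_w$, almost all equal to $0$.
\item[c)] If $\gamma$ is a simple loop with monodromy $w$, then
$\delta_\gamma(\alpha,\beta)=\chi(w\alpha-\alpha,\beta)$.
\end{enumerate}
\end{theorem}

The invariance of the lattice can not be dropped.

\begin{corollary}\label{c1}
Let $M$ be simply connected and $m=0$. Let $Q$ be the $\ZZ$-span of a basis
of $\hh_0$, and suppose that $\chi$ is integral and unimodular on $Q$. Then
$\delta_C(Q,Q)\subset\ZZ$ for all loops $C$ in $S'$ if and only if $Q$ is
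monodromy invariant.
\end{corollary}

For example, this criterion applies to Iritani's $\Gamma$-lattice \cite{Ir}
in the even quantum cohomology of a smooth projective variety, whenever the
quantum product converges.

\subsection{Singularity theory}\label{sec:sing}
Let $F(x,t)$ be a miniversal deformation of an isolated critical point in
$\CC^{n+1}$, where $n\geq0$ has either parity. A primitive form $\omega$ makes
the base $M$, a small ball, into a Frobenius manifold for which $\Sigma_t$ is
the set of critical values (see \cite{He}). The Milnor fibers
$X_{t,\lambda}$, taken in a closed Milnor ball, are defined for
$|\lambda|<\epsilon$, and we may assume that $r(t)<\epsilon/2$. Restricting
to $|\lambda|,|\mu|<\epsilon$ does not change the homotopy types of $S'$,
$Y$, and $Y_\pm$, and we do so whenever the fibers are involved.

Let $Q=\widetilde H_n(X_{t_0,\mu_0};\ZZ)$ be the Milnor lattice,
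$Q_\CC=Q\otimes\CC$, and $W$ the monodromy group. Take $m=0$ for even $n$ and
$m=1/2$ for odd $n$, so that $\mathcal H_m=\mathcal H_{-m}$. Put
\[
I^{(j-n/2)}_\alpha=-(2\pi)^{-n/2}e^{-\pi\ii m/2}\;d_t\,\partial_\lambda^j
\int_{\alpha}d_x^{-1}\omega,\qquad j\in\ZZ.
\]
For $j<0$ the expression $\partial_\lambda^j\int_\alpha d_x^{-1}\omega$ stands
for $\int_{D_\alpha}(\lambda-F)^{|j|}\omega/|j|!$, where $D_\alpha$ is a chain
with boundary $\alpha$; this amounts to adding squares of new variables to
$F$. Since $\omega$ is primitive, these vectors satisfy
\eqref{de1}--\eqref{de2} (see \cite{G2,He,M1}). We get an equivariant map
$Q_\CC\to\hh_m$.

We denote the intersection form of the Milnor fiber also by $(\ |\ )$. Its
sign is chosen so that the Picard--Lefschetz transformation of a vanishing
cycle $\varphi$ is
\[
w_\varphi(\alpha)=\alpha-(\alpha|\varphi)\varphi.
\]
This form is $(-1)^n$-symmetric and $(\varphi|\varphi)=1+(-1)^n$. The
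{\em Seifert form} $\SF(\alpha,\beta)$ is the linking number, in the Milnor
sphere, of $\alpha$ with the translate of $\beta$ to a nearby fiber in the
counterclockwise direction. Its sign is chosen so that
$\SF(\varphi,\varphi)=1$ for the members of a distinguished basis. We refer
to \cite{AGV} for this material.

Suppose that $\alpha,\beta\in Q$ are invariant along a loop $c$ in $Y$. Then
$\alpha\times\beta$ sweeps out a $(2n+1)$-cycle in the bundle over $c$ with
fibers $X_{t,\lambda}\times X_{t,\mu}$. Its class is unique, since the fiber
has no homology in this degree. The fibers $X_{t,\lambda}$ and $X_{t,\mu}$
are disjoint, so the Gauss map
\[
(x,y)\mapsto (x-y)/|x-y|\in S^{2n+1}
\]
is defined on this cycle. Let $\operatorname{lk}_c(\alpha,\beta)$ be its
degree. The orientation of $S^{2n+1}$ depends only on $n$ and is fixed in
Section \ref{sec:t3}.

\begin{theorem}\label{t3}
On the Milnor lattice, \eqref{int} is the intersection form and $\chi=\SF$.
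Hence $Q_\CC\cong\hh_m$, and the phase factors define a holomorphic pairing
\[
B:\widetilde H_n(X_{t,\lambda};\ZZ)\otimes\widetilde H_n(X_{t,\mu};\ZZ)\to\CC^*
\]
on the whole of $Y$. If $\alpha,\beta\in Q$ are invariant along a loop $c$ in
$Y$, then
\[
\oint_c\W_{\alpha,\beta}=2\pi\ii\,\operatorname{lk}_c(\alpha,\beta).
\]
\end{theorem}

Let us return to the loops $\widetilde C$. Put
$Q^\vee=\{\alpha\in Q_\CC:(\alpha|Q)\subset\ZZ\}$. Let $\Lambda$ be the group
of $(-1)^n$-symmetric $\CC$-bilinear forms on $Q_\CC$ that take integer
values on $Q^\vee$.

\begin{theorem}\label{t4}
If $C$ is a loop in $S'$ with monodromy $w$, then $\delta=\delta_C$ satisfies
\begin{align}
\label{cond1}
&\delta(\alpha,\beta)-\SF(w\alpha-\alpha,\beta)\in\ZZ
&&\mbox{for }\alpha,\beta\in Q^\vee,\\
\label{cond2}
&\delta(\alpha,\beta)-(-1)^n\delta(\beta,\alpha)
=\SF(w\alpha,w\beta)-\SF(\alpha,\beta)
&&\mbox{for }\alpha,\beta\in Q_\CC.
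\end{align}
\begin{enumerate}
\item[a)] If $n$ is even, then every pair of an element $w\in W$ and a
bilinear form $\delta$ satisfying \eqref{cond1}--\eqref{cond2} comes from a
loop.
\item[b)] If $n$ is odd, then every form in $6\Lambda$ is $\delta_C$ for a
loop with trivial monodromy. For the singularity $A_2$ such loops give no
other forms.
\end{enumerate}
\end{theorem}

This gives the complete answer to Givental's question about the periods.

\begin{corollary}\label{c2}
Let $n$ be even and $\alpha,\beta\in Q_\CC$. The periods
$\oint_{\widetilde C}\W_{\alpha,\beta}$, where $C$ runs over all loops in $S'$
that preserve $\alpha$ and $\beta$, form the group
\[
2\pi\ii\sum_{\varphi}\ZZ\,(\alpha|\varphi)(\beta|\varphi),
\]
where the sum is over the vanishing cycles. If $\alpha,\beta\in Q^\vee$, with
$(\alpha|Q)=d_\alpha\ZZ$ and $(\beta|Q)=d_\beta\ZZ$, then this group is
$2\pi\ii\,d_\alpha d_\beta\ZZ$.
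\end{corollary}

In particular, integrality holds for the cycles in $Q^\vee$. These are the
cycles allowed by Givental for simple singularities, while
\cite[Corollary 2.4]{M1} concerns $Q$.

\section{The phase factors at infinity}

\subsection{Convergence}\label{sec:conv}
Fix a Hermitian metric on $TM$ and let $|\lambda|>\|U\|$. By \eqref{de2},
locally there is a constant $A$ such that, for $k=m+j$ with $j$ large,
\[
\|I^{(k+1)}_\alpha\|\leq\frac{j+A}{|\lambda|-\|U\|}\|I^{(k)}_\alpha\|,\qquad
\|I^{(-k-1)}_\beta\|\leq\frac{|\mu|+\|U\|}{j-A}\|I^{(-k)}_\beta\|.
\]
Hence $\Omega^+_{\alpha,\beta}$ converges geometrically and locally uniformly
on the subset of $Y$ where $|\lambda|>|\mu|+2\|U\|$. Note that $\mu$ is not
required to be large.

\begin{lemma}\label{primitive}
On this subset $d\Omega^+_{\alpha,\beta}=\W_{\alpha,\beta}$.
\end{lemma}
\begin{proof}
By \eqref{de1}, the derivative of $\Omega^+$ along $v\in TM$ telescopes to
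$(v\bullet I^{(m)}_\alpha,I^{(-m)}_\beta)$. Put
\[
c_j=\big(I^{(m+j)}_\alpha,I^{(-m-j)}_\beta\big),\qquad
A_j=\big(I^{(m+j)}_\alpha,(\mu-U)I^{(-m-j)}_\beta\big).
\]
Then $\partial_\lambda\Omega^+=\sum_{j\geq1}(-1)^jc_j$ and
$(\partial_\lambda+\partial_\mu)\Omega^+=-c_0$. Using \eqref{de2} twice and
the skew-symmetry of $\theta$, we get
\[
\big((\lambda-U)I^{(m+j)}_\alpha,I^{(-m-j)}_\beta\big)
=-\big(I^{(m+j-1)}_\alpha,(\theta+m+j-\tfrac12)I^{(-m-j)}_\beta\big)=-A_{j-1}.
\]
So $(\lambda-\mu)c_j=-A_{j-1}-A_j$. Since $A_j\to0$, it follows that
$(\lambda-\mu)\partial_\lambda\Omega^+=A_0$. These derivatives agree with
\eqref{pf}.
\end{proof}

Since $Y$ is connected, $\W_{\alpha,\beta}$ is closed everywhere, and
$\Omega^+_{\alpha,\beta}$ extends along every path. The above subset and
$Y_+$ both fiber over $S'$ via $(t,\mu)$, with exteriors of disks as fibers.
Thus $Y_+$ is connected and the inclusion of the subset is a homotopy
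equivalence, so the extension to $Y_+$ depends only on $\alpha$ and $\beta$.
The form \eqref{pf} is invariant under transposition, hence the same holds
for $\Omega^-$ on $Y_-$.

Note also that \eqref{int} is the residue of the closed form
$\W_{\alpha,\beta}$ along $\lambda=\mu$. Therefore it is locally constant.

\subsection{Proof of Theorem \ref{t1}}\label{sec:t1}
The integrals \eqref{hankel} converge for $\operatorname{Re}\lambda>\|U\|$.
They satisfy $\partial_\lambda I^{(k)}=I^{(k+1)}$, and integration by parts
gives \eqref{de2}. By Watson's lemma, a term $s^\nu(\log s)^p$ in the
expansion of $\Phi$ at $0$ contributes
$\partial_\nu^p\big(\lambda^{-\nu-k-1/2}/\Gamma(\frac12-\nu-k)\big)$ to the
asymptotics of $I^{(k)}$ as $\lambda\to+\infty$. So if $\Phi\neq0$, then
$I^{(k)}\neq0$ for $\operatorname{Re}k\ll0$. Comparing dimensions, we see
that \eqref{hankel} is an isomorphism onto $\hh_m$.

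It remains to prove \eqref{conn}. This identity involves only the point
$t_0$, and it makes sense for any self-adjoint $U$ and skew-adjoint $\theta$.
Both sides are holomorphic in $U$, $\theta$, $m$, and the initial values
$\Phi_1(1),\Phi_2(1)$. Indeed, the left side is
$\Omega^-(y_-)-\Omega^+(y_+)-\int_h\W$, and if $\lambda_0\gg\mu_0\gg0$, then
the series and the integrals converge uniformly on a given compact set of
parameters. We may therefore assume that $\theta$ is diagonalizable with
eigenvalues of modulus $<1/2$, and that $m$ is generic.

Then \eqref{qde} has a fundamental solution $R(s)s^{-\theta}$, where $R$ is
entire and $R(0)=1$. By linearity we may take
$\Phi_l=R(s)s^{-\vartheta_l}a_l$, where $\theta a_l=\vartheta_la_l$
$(l=1,2)$. For $\varepsilon\in\CC$ the functions
$R(\varepsilon s)s^{-\vartheta_l}a_l$ solve \eqref{qde} with $\varepsilon U$
in place of $U$. Let $f(\varepsilon)$ be the difference of the two sides of
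\eqref{conn} for these solutions. It is an entire function. For
$\varepsilon>0$ the new solutions are
$\varepsilon^{\vartheta_l}\Phi_l(\varepsilon s)$, and their period vectors
are $\varepsilon^{\vartheta_l-k-1/2}I^{(k)}(\lambda/\varepsilon)$. Hence
\[
f(\varepsilon)=\varepsilon^{\vartheta_1+\vartheta_2}f(1).
\]
Since $|\vartheta_1+\vartheta_2|<1$, either $f(1)=0$, or
$\vartheta_2=-\vartheta_1$ and $f(1)=f(0)$.

We are reduced to the case $U=0$, $\vartheta_2=-\vartheta_1$, in which the
period vectors are
$\lambda^{\vartheta_l-k-1/2}a_l/\Gamma(\vartheta_l-k+\frac12)$. Put
$\nu=m+\frac12-\vartheta_1\notin\ZZ$ and $x=\mu/\lambda$. The reflection
formula for the Gamma function gives
\[
(-1)^j\big(I^{(m+j)}_\alpha,I^{(-m-j-1)}_\beta\big)
=(a_1,a_2)\,\frac{\sin\pi\nu}{\pi}\,\frac{x^{\nu+j}}{\nu+j},\qquad j\in\ZZ.
\]
We have $|x|<1$ on the first half of $h$ and $|x|>1$ on the second half. At
the midpoint $x=e^{\ii\phi}$ with $0<\phi<\pi$, and both series converge. By
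Abel's theorem and the Fourier expansion of $e^{-\ii\nu\phi}$ on $(0,2\pi)$,
\[
\Omega^--\Omega^+=(a_1,a_2)\,\frac{\sin\pi\nu}{\pi}
\sum_{j\in\ZZ}\frac{e^{\ii\phi(\nu+j)}}{\nu+j}
=e^{\pi\ii\nu}(a_1,a_2)
=\ii\,e^{\pi\ii m}e^{\pi\ii\vartheta_2}(a_1,a_2).
\]
By \eqref{euler}, this is $2\pi\ii\,\chi(\alpha,\beta)$. \qed

\section{Analytic continuation}

\subsection{The fundamental group}
We compose paths from left to right. Let $Y_0$ be the fiber of $Y$ over
$t_0$, that is, the complement of the diagonal in $(\CC\setminus\Sigma)^2$.
Let $T$ be the loop at $y_+$ along which $\lambda$ goes once counterclockwise
around $\mu_0$. For a loop $\gamma$ in $\{|x|\leq\mu_0\}\setminus\Sigma$
based at $\mu_0$, define loops at $y_+$ by
\[
G_\gamma=(\lambda_0,\gamma),\qquad
L_\gamma=h\cdot(\gamma,\lambda_0)\cdot h^{-1},\qquad
L'_\gamma=TL_\gamma T^{-1}.
\]
The loop $G_\gamma$ lies in $Y_+$, and $(\gamma,\lambda_0)$ lies in $Y_-$. Up
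to homotopy, along $L_\gamma$ the point $\mu=\mu_0$ is at rest, while
$\lambda$ passes below it, follows $\gamma$ (pushed slightly into the open
disk), and returns the same way. Along $L'_\gamma$ it passes above $\mu_0$
instead.

\begin{lemma}\label{gen}
\begin{enumerate}
\item[a)] The group $\pi_1(Y_0)$ is generated by $T$ and the loops
$L_\gamma$, $G_\gamma$.
\item[b)] The group $\pi_1(Y)$ is generated by the images of $\pi_1(Y_0)$ and
$\pi_1(Y_+)$. If $M$ is simply connected, then the maps
$\pi_1(Y_0)\to\pi_1(Y)$ and $\pi_1(\CC\setminus\Sigma)\to\pi_1(S')$ are
surjective.
\item[c)] If $\gamma$ is a simple loop, then
$\widetilde\gamma=L_\gamma G_\gamma=G_\gamma L'_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The projection $\mu:Y_0\to\CC\setminus\Sigma$ is a fibration. The loops $T$
and $L_\gamma$ generate the fundamental group of the fiber, and $G_\gamma$
projects to $\gamma$.

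b) The set $M^\circ$ on which $\Sigma_t$ has maximal cardinality is the
complement of a proper analytic subset, so every loop in $Y$ is homotopic to
a loop over $M^\circ$. Over $M^\circ$ the map $Y\to M$ is a fibration. It has
a section with values in the set
$\{\lambda,\mu\in\mathbb R,\ \lambda>\mu>r(t)\}$, which lies in $Y_+$ and is
homotopy equivalent to $M$. This proves the claims about $Y$. The argument
for $S'$ is the same.

c) Let $\gamma^+$ be the outer parallel curve of $\gamma$ through
$\lambda_0$. The loop $P=(\gamma^+,\mu_0)$ equals $TL_\gamma=L'_\gamma T$.
Since $\gamma^+$ and $\gamma$ are disjoint, both $PG_\gamma$ and $G_\gamma P$
are homotopic to the simultaneous motion $(\gamma^+,\gamma)$. Along this
motion $\lambda-\mu$ is a small outer normal to $\gamma$, so it makes one
counterclockwise turn. Thus
$PG_\gamma=G_\gamma P=T\widetilde\gamma=\widetilde\gamma T$, and it remains to
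cancel $T$.
\end{proof}

\subsection{Cocycles}
We use the ray $(r(t_0),\infty)$ to identify the local sections at $y_+$ with
those at $y_-$; then $h$ acts trivially. A {\em cocycle} assigns a bilinear
form $\delta_c(\alpha,\beta)$ to each homotopy class of paths $c$ in $Y$ with
endpoints in $\{y_+,y_-\}$, in such a way that
\begin{equation}\label{cocycle}
\delta_{cc'}(\alpha,\beta)=\delta_c(\alpha,\beta)+\delta_{c'}(c\alpha,c\beta),
\end{equation}
and $\delta_c=0$ for the loops contained in $Y_+$ or in $Y_-$. Here $c\alpha$
and $c\beta$ are the parallel transports. This definition and the next lemma
make sense for any pair of local systems on $S'$.

\begin{lemma}\label{rigid}
Let $\delta$ be a cocycle. Put $\chi_\delta=-\delta_h$ and
$\kappa_\delta=\delta_T$. If $\gamma$ has monodromy $w$, then
$\delta_{G_\gamma}=0$ and
\begin{equation}\label{L}
\delta_{L_\gamma}(\alpha,\beta)=\chi_\delta(w\alpha-\alpha,\beta),\qquad
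\delta_{L'_\gamma}(\alpha,\beta)
=(\chi_\delta-\kappa_\delta)(w\alpha-\alpha,\beta).
\end{equation}
If $\gamma$ is simple, then
\begin{equation}\label{simple}
\delta_{\widetilde\gamma}(\alpha,\beta)=\chi_\delta(w\alpha-\alpha,\beta)
=(\chi_\delta-\kappa_\delta)(w\alpha-\alpha,w\beta).
\end{equation}
Moreover, $\kappa_\delta(\alpha,\beta)=\chi_\delta(\alpha-\sigma\alpha,\beta)$,
and $\delta$ is uniquely determined by $\chi_\delta$.
\end{lemma}
\begin{proof}
The three factors of $L_\gamma$ contribute $-\chi_\delta(\alpha,\beta)$, $0$,
and $\chi_\delta(w\alpha,\beta)$. Conjugation by $T$ adds
$\kappa_\delta(\alpha,\beta)-\kappa_\delta(w\alpha,\beta)$. This proves
\eqref{L}, and \eqref{simple} follows from Lemma \ref{gen}, c). If $\gamma$ is
the circle $|x|=\mu_0$, then $TL_\gamma=(\gamma^+,\mu_0)$ lies in $Y_+$, so
$\kappa_\delta(\alpha,\beta)+\chi_\delta(\sigma\alpha-\alpha,\beta)=0$. We
have now expressed through $\chi_\delta$ the values of $\delta$ on $h$ and on
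the generators of $\pi_1(Y)$ given by Lemma \ref{gen}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Extend definition \eqref{delta} to paths with endpoints in $\{y_+,y_-\}$,
using $\Omega^-$ at $y_-$. By Theorem \ref{t1} we get a cocycle with
$\chi_\delta=\chi$. Its form $\kappa_\delta$ is the residue \eqref{int}. So
part c) is formula \eqref{simple}.

Suppose that $\chi(Q,Q')\subset\ZZ$. By Lemmas \ref{gen} and \ref{rigid},
$\delta_c(Q,Q')\subset\ZZ$ for a set of generators of $\pi_1(Y)$. Since $Q$
and $Q'$ are invariant, \eqref{cocycle} gives the same for every loop. Hence
the continuation of $e^{\Omega^+_{\alpha,\beta}}$ along any loop is
$e^{\Omega^+_{w_1\alpha,w_2\beta}}$, that is, $e^{\Omega^+}$ extends to a
morphism $B$ on $Y$. By \eqref{conn}, $B=e^{\Omega^-}$ near $y_-$, and so on
all of $Y_-$. Conversely, if $B$ exists, then \eqref{conn} gives
$e^{2\pi\ii\chi(\alpha,\beta)}=1$. The claim about the diagonal holds because
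$\W_{\alpha,\beta}-(\alpha|\beta)\,d\log(\lambda-\mu)$ is holomorphic there.
This proves a).

In part b) it is enough to consider loops in $Y_0$. The diagonal is a
connected smooth divisor in $(\CC\setminus\Sigma)^2$, so the kernel of
$\pi_1(Y_0)\to\pi_1(\CC\setminus\Sigma)^2$ is the normal closure of $T$. The
loops in $Y_0$ are therefore the products $c=c'L_{\gamma_1}G_{\gamma_2}$,
where $\gamma_1,\gamma_2$ are arbitrary and $c'$ is in this kernel. Since $c'$
has trivial monodromy, Lemma \ref{rigid} gives
\[
\delta_c(\alpha,\beta)=\delta_{c'}(\alpha,\beta)+\chi(w_1\alpha-\alpha,\beta).
\]
On the kernel, $\delta$ is a homomorphism. Its values on the conjugates of
$T$ are the forms $(w'\alpha|w''\beta)$ with $w'\in W_m$, $w''\in W_{-m}$.
Since the intersection pairing is flat, these are exactly the forms
$(w\alpha|\beta)$ with $w\in W_m$. \qed

\subsection{Proof of Corollary \ref{c1}}
If $Q$ is invariant, apply Theorem \ref{t2}, a). For the converse, note that
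$T^{-1}$ is the composition of $h$ and its transpose. For $m=0$ this gives
$(\alpha|\beta)=\chi(\alpha,\beta)+\chi(\beta,\alpha)$. So for a simple loop
$\gamma$, formulas \eqref{simple} and \eqref{cocycle} yield
\[
\delta_\gamma(\alpha,\beta)=\chi(w\alpha-\alpha,\beta),\qquad
\delta_{\gamma^{-1}}(\alpha,\beta)=\chi(\beta,\alpha-w^{-1}\alpha).
\]
If these are integers for all $\alpha,\beta\in Q$, then $w^{\pm1}Q\subset Q$
by unimodularity. The simple loops generate $\pi_1(S')$. \qed

\section{The periods of the phase form}

We now work in the setting of Section \ref{sec:sing}. We will use the
following standard facts (see \cite[Chapters 2 and 3]{AGV}).
\begin{enumerate}
\item[(V1)] Join $\mu_0$ to the $N$ critical values by simple paths in the
disk $|x|\leq\mu_0$ that meet only at $\mu_0$. Number the paths from top to
bottom as they leave $\mu_0$. The corresponding vanishing cycles
$\varphi_1,\dots,\varphi_N$ form a basis of $Q$, called distinguished. The
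simple loop $\gamma_i$ around the $i$-th path has monodromy $w_{\varphi_i}$.
\item[(V2)] The group $W$ acts transitively on the vanishing cycles up to sign.
\item[(V3)] If $N\geq2$, then the singularity deforms to $A_2$, so there is a
distinguished basis with $(\varphi_1|\varphi_2)=1$.
\end{enumerate}
In particular, $w_{\varphi_i}\neq1$ unless $N=1$ and $n$ is odd.

\subsection{The Seifert form}
\begin{lemma}\label{gram}
Suppose that $N\geq2$ or that $n$ is even. Every cocycle $\delta$ on the
vanishing homology satisfies
\[
\kappa_\delta(\varphi_i,\beta)=\chi_\delta(\varphi_i,\varphi_i)\,(\varphi_i|\beta),
\qquad
\chi_\delta(\varphi_i,\varphi_j)=
\begin{cases}
0 & \mbox{if } i>j,\\
\kappa_\delta(\varphi_i,\varphi_j) & \mbox{if } i<j.
\end{cases}
\]
\end{lemma}
\begin{proof}
The image of $w_{\varphi_i}-1$ on $Q_\CC$ is $\CC\varphi_i$. So \eqref{simple}
gives
$\chi_\delta(\varphi_i,w_{\varphi_i}^{-1}\beta)
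=(\chi_\delta-\kappa_\delta)(\varphi_i,\beta)$.
Since $w_{\varphi_i}^{-1}\beta=\beta-(\varphi_i|\beta)\varphi_i$, this is the
first formula.

If $i>j$, then $\lambda$ can reach the $i$-th path from below $\mu_0$ without
meeting the $j$-th path. Hence $L_{\gamma_i}$ commutes with $G_{\gamma_j}$.
Computing $\delta$ on the two products by \eqref{L}, we get
\[
\chi_\delta(w_{\varphi_i}\alpha-\alpha,\,w_{\varphi_j}\beta-\beta)=0.
\]
If $i<j$, then $L'_{\gamma_i}$ commutes with $G_{\gamma_j}$, and we get the
same identity for $\chi_\delta-\kappa_\delta$.
\end{proof}

The next lemma is K. Saito's formula for the intersection form. We check it
in our normalization.

\begin{lemma}\label{saito}
On $Q$, the pairing \eqref{int} is the intersection form.
\end{lemma}
\begin{proof}
Denote \eqref{int} by $\kappa$. Let $\varphi$ vanish at a critical value $u$,
and put $x=\lambda-u$. In Morse coordinates, $\int_\varphi d_x^{-1}\omega$ is
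to leading order $\Delta^{-1/2}$ times the volume of the ball of radius
$\sqrt{2x}$ in $\mathbb R^{n+1}$. Here $\Delta=(du,du)$ is the Hessian with
respect to $\omega$. Therefore, for $k\leq0$,
\begin{equation}\label{morse}
I^{(k)}_\varphi=\frac{a\,x^{-k-1/2}}{\Gamma(\frac12-k)}\,\big(e+O(x)\big),
\qquad a^2=2\pi e^{-\pi\ii m},\quad Ue=ue,\quad (e,e)=1.
\end{equation}
If $n$ is even, then letting $x\to0$ we get $\kappa(\varphi,\varphi)=2$. Now
$\kappa(\alpha,\varphi)=\kappa(w_\varphi\alpha,-\varphi)$ implies
$\kappa(\alpha,\varphi)=(\alpha|\varphi)$.

If $n$ is odd, then the function
$I^{(k)}_\alpha+\frac{(\alpha|\varphi)}{2\pi\ii}(\log x)I^{(k)}_\varphi$ is
single valued near $x=0$ by the Picard--Lefschetz formula. For $k\ll0$ it is
bounded, hence holomorphic. Differentiating and using \eqref{morse}, we see
that it is holomorphic for all $k\leq-1/2$, and that
\[
I^{(1/2)}_\alpha=-\frac{(\alpha|\varphi)}{2\pi\ii}\,\frac{a\,e}{x}+O(\log x).
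\]
The vector $(\lambda-U)I^{(-1/2)}_\varphi$ is $O(x)$, and its pairing with $e$
is $ax+O(x^2)$. Hence
$\kappa(\alpha,\varphi)=-a^2(\alpha|\varphi)/2\pi\ii=(\alpha|\varphi)$. In
both cases we conclude by (V1).
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{sec:t3}
We construct a second cocycle. Let $Z$ be the complement of the diagonal in
$\CC^{n+1}\times\CC^{n+1}$. The Gauss map identifies $H_{2n+1}(Z)$ with
$\ZZ$, and we have an exact sequence of local systems on $Y$
\[
0\to\ZZ\to H_{2n+1}(Z,X_{t,\lambda}\times X_{t,\mu})
\xrightarrow{\ \partial\ }H_{2n}(X_{t,\lambda}\times X_{t,\mu}).
\]
At a point of $Y_+$ choose $R$ with $\max(|\mu|,r(t))<R<|\lambda|$. The part
of the Milnor ball where $|F|\leq R$ is contractible and disjoint from
$X_{t,\lambda}$. In it $\beta$ bounds a chain $D_\beta$, which is unique up
to homology. Hence $s_+=(-1)^n\alpha\times D_\beta$ is a flat lift of
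$\alpha\times\beta$ over $Y_+$. In the same way $s_-=D_\alpha\times\beta$ is
a flat lift over $Y_-$. Write $s$ for $s_\pm$ at $y_\pm$. Then
\[
\delta'_c(\alpha,\beta)=c\big(s(\alpha,\beta)\big)-s(c\alpha,c\beta)\in\ZZ
\]
is a cocycle. Transport along $c$ adds to a relative cycle the trace of its
boundary. So $\delta'_c(\alpha,\beta)=\operatorname{lk}_c(\alpha,\beta)$ when
$c$ is a loop that preserves $\alpha$ and $\beta$.

We compute $\chi_{\delta'}=s_--s_+$ at the midpoint of $h$. There
$|\lambda|=|\mu|$, and $\mu$ lies counterclockwise from $\lambda$. Choose
$D_\alpha$ and $D_\beta$ with interiors in $\{|F|<|\lambda|\}$. Since
\[
\partial(D_\alpha\times D_\beta)=(-1)^n(s_+-s_-),
\]
the integer $\chi_{\delta'}(\alpha,\beta)$ is the intersection number of
$D_\alpha$ and $D_\beta$, up to a sign that depends only on $n$. This
intersection number is the linking number which defines the Seifert form. If
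$\alpha=\beta=\varphi_i$, we can take for the chains two thimbles that meet
only at the critical point. In Morse coordinates they are $\mathbb R^{n+1}$
and $e^{\ii\phi}\mathbb R^{n+1}$ with $0<\phi<\pi$. They meet transversally,
with a sign that depends only on $n$. We orient $S^{2n+1}$ so that
$\chi_{\delta'}(\varphi_i,\varphi_i)=1$. Then $\chi_{\delta'}=\SF$.

Suppose that $N\geq2$ or that $n$ is even. Lemma \ref{gram} applied to
$\delta'$ gives
\begin{equation}\label{sf}
\SF(\varphi_i,\varphi_i)=1,\qquad
\SF(\varphi_i,\varphi_j)=(\varphi_i|\varphi_j),\quad
\SF(\varphi_j,\varphi_i)=0\quad(i<j).
\end{equation}
For the cocycle \eqref{delta}, $\kappa_\delta$ is the intersection form by
Lemma \ref{saito}. So Lemma \ref{gram} gives first
$\chi(\varphi_i,\varphi_i)=1$, and then the same Gram matrix \eqref{sf}. Thus
$\chi=\SF$. If $N=1$ and $n$ is odd, then $\theta=0$, and by \eqref{morse}
the cycle $\varphi$ corresponds to $\Phi=a\exp(-us)\,e$. So \eqref{euler}
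gives $\chi(\varphi,\varphi)=1$, and again $\chi=\SF$.

Since $\SF$ is non-degenerate, the map $Q_\CC\to\hh_m$ is an isomorphism. The
pairing $B$ exists by Theorem \ref{t2}, a). Finally, $\delta=\delta'$ by
Lemma \ref{rigid}, which proves the formula for the periods. \qed

\subsection{Proof of Theorem \ref{t4}}
By Lemma \ref{gen}, b), we can write
$C=\gamma_{i_1}^{e_1}\cdots\gamma_{i_l}^{e_l}$ with $e_j=\pm1$. Let
$\alpha_j,\beta_j$ be the transports of $\alpha,\beta$ along the first $j$
letters. Theorem \ref{t2}, c) and \eqref{cocycle} give the explicit formula
\begin{equation}\label{word}
\delta_C(\alpha,\beta)=\sum_{j=1}^l\SF(\alpha_j-\alpha_{j-1},\beta_j^*),\qquad
\beta^*_j=\begin{cases}\beta_{j-1}&\mbox{if }e_j=1,\\
\beta_j&\mbox{if }e_j=-1.\end{cases}
\end{equation}
Subtracting $\SF(w\alpha-\alpha,\beta)$ replaces $\beta_j^*$ by
$\beta_j^*-\beta$. If $\alpha,\beta\in Q^\vee$, then $\alpha_j-\alpha_{j-1}$
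and $\beta^*_j-\beta$ belong to $Q$ by the Picard--Lefschetz formula. This
proves \eqref{cond1}.

Both sides of \eqref{cond2} satisfy \eqref{cocycle}, so it is enough to check
it for $C=\gamma_i$. Put $\varphi=\varphi_i$. By \eqref{sf} we have
$(\alpha|\beta)=\SF(\alpha,\beta)+(-1)^n\SF(\beta,\alpha)$, hence
$\SF(w\alpha,\varphi)=\SF(\alpha,\varphi)-(\alpha|\varphi)
=-(-1)^n\SF(\varphi,\alpha)$. Therefore
\[
\SF(w\alpha,w\beta)-\SF(\alpha,\beta)
=\SF(w\alpha-\alpha,\beta)-(-1)^n\SF(w\beta-\beta,\alpha),
\]
which is \eqref{cond2}.

Let $\overline Q$ be the quotient of $Q$ by the radical. The group $Q^\vee$
contains the complex radical, and the quotient is the lattice dual to
$\overline Q$. So the map that sends $x\otimes y$ to the form
$(\alpha|x)(\beta|y)$ identifies $\Lambda$ with the $(-1)^n$-symmetric
tensors in $\overline Q\otimes\overline Q$.

Let $K\subset\pi_1(S')$ be the kernel of the monodromy representation. By
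\eqref{cond1}--\eqref{cond2}, $\delta$ restricts to a homomorphism
$K\to\Lambda$. Its image is $W$-invariant, because for $k\in K$
\[
\delta_{CkC^{-1}}(\alpha,\beta)=\delta_k(w\alpha,w\beta).
\]

a) If $n$ is even, then $\gamma_1^2\in K$, and \eqref{word} gives
$\delta_{\gamma_1^2}=-\varphi_1\otimes\varphi_1$. By Lemma \ref{span} in the
Appendix, $\delta(K)=\Lambda$. Two solutions of \eqref{cond1}--\eqref{cond2}
with the same $w$ differ by an element of $\Lambda$, and
$\delta_{kC}=\delta_k+\delta_C$. So every solution comes from a loop.

b) Let $n$ be odd. If $N=1$, then $\Lambda=0$. Otherwise choose a basis as in
(V3). The loop $\gamma=\gamma_1\gamma_2$ is homotopic to a simple loop. Its
monodromy $w=w_{\varphi_2}w_{\varphi_1}$ fixes the orthogonal complement of
the plane $\Pi$ spanned by $\varphi_1,\varphi_2$, and
\[
w\varphi_1=\varphi_1-\varphi_2,\qquad w\varphi_2=\varphi_1.
\]
Hence $w^6=1$, and \eqref{sf} shows that $\SF(wx-x,y)=-(x|y)$ for
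$x,y\in\Pi$. Let $\alpha',\beta'$ be the orthogonal projections of
$\alpha,\beta$ on $\Pi$. In the sum
$\delta_{\gamma^6}(\alpha,\beta)
=\sum_{j=0}^5\SF(w^{j+1}\alpha'-w^j\alpha',w^j\beta)$
the contribution of the invariant vector $\beta-\beta'$ telescopes to $0$. So
$\delta_{\gamma^6}(\alpha,\beta)=-6(\alpha'|\beta')$, that is,
\[
\delta_{\gamma^6}=-6\,\varphi_1\wedge\varphi_2,\qquad
x\wedge y:=x\otimes y-y\otimes x.
\]
By Lemma \ref{span}, $\delta(K)\supset6\Lambda$. For $A_2$, the group
$\pi_1(S')$ is the braid group on three strands, and $K$ is the kernel of its
standard map onto $\operatorname{SL}_2(\ZZ)$. This kernel is generated by
$\gamma^6$, so $\delta(K)=6\Lambda$. \qed

\subsection{Proof of Corollary \ref{c2}}
Suppose that $C$ preserves $\alpha$ and $\beta$. Then the period is
$2\pi\ii\,\delta_C(\alpha,\beta)$. Let $w$ be the monodromy along $C$ and put
$H=\operatorname{Ker}(w-1)\subset Q_\CC$. By \eqref{cond1}--\eqref{cond2},
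$\delta_C$ is symmetric on $H$ and takes integer values on $H\cap Q^\vee$.
The subspace $H$ is defined over $\mathbb Q$ and contains the radical. So,
modulo the radical, $H\cap Q^\vee$ is a direct summand of the lattice
$Q^\vee$, and it spans $H$. Extending by $0$ on a complementary summand, we
see that $\delta_C|_H$ is the restriction of an element of $\Lambda$.

On the other hand, every element of $\Lambda$ comes from a loop in $K$. Hence
the periods are exactly the numbers $2\pi\ii\,b(\alpha,\beta)$ with
$b\in\Lambda$. By Lemma \ref{span} the tensors $\varphi\otimes\varphi$
generate $\Lambda$, which proves the first claim. If
$\alpha,\beta\in Q^\vee$, then the numbers $b(\alpha,\beta)$ form the ideal
generated by the coefficients of the quadratic polynomial
$x\mapsto(\alpha|x)(\beta|x)$ on $\overline Q$. By Gauss's lemma this ideal
is $d_\alpha d_\beta\ZZ$. \qed

\section{Vertex operators}

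Let $n$ be even, and let $\widetilde{S'}$ be the monodromy covering space of
$S'$. The vertex operators of \cite[Section 5]{M1} are composed by the rule
\[
\Gamma^{\alpha_1}(t,\lambda_1)\cdots\Gamma^{\alpha_l}(t,\lambda_l)=
\prod_{i<j}B_{\alpha_i,\alpha_j}(t,\lambda_i,\lambda_j)\,
:\Gamma^{\alpha_1}(t,\lambda_1)\cdots\Gamma^{\alpha_l}(t,\lambda_l):\,,
\]
where $\alpha_i\in Q$. By Theorem \ref{t2}, a), the function
\[
b_\alpha(t,\mu)=\lim_{\lambda\to\mu}(\lambda-\mu)^{-(\alpha|\alpha)}
B_{\alpha,\alpha}(t,\lambda,\mu)
\]
is holomorphic and non-zero on $\widetilde{S'}$. To make the leading
coefficients of the operator product expansions constant, as they are in a
lattice vertex algebra, one replaces $\Gamma^\alpha$ by
$b_\alpha^{1/2}\Gamma^\alpha$. Our results tell us where these operators and
their products are defined.

\begin{proposition}
\begin{enumerate}
\item[a)] The product $\prod_{i<j}B_{\alpha_i,\alpha_j}$ is a single valued
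meromorphic function on the $l$-fold fiber product of $\widetilde{S'}$ over
$M$. It is invariant under simultaneous permutations of the cycles and the
points.
\item[b)] The smallest covering of $\widetilde{S'}$ on which all
$b_\alpha^{1/2}$, $\alpha\in Q$, are single valued is Galois, with group
$Q/(Q\cap2Q^\vee)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The local systems of Milnor lattices are trivial on the fiber product, so the
first claim follows from Theorems \ref{t2} and \ref{t3}. The identity
$B_{\alpha,\beta}(t,\lambda,\mu)=B_{\beta,\alpha}(t,\mu,\lambda)$ holds on
$Y_-$, hence everywhere. This proves a).

A loop $k\in K$ multiplies $b_\alpha^{1/2}$ by
$(-1)^{\delta_k(\alpha,\alpha)}$. If $\delta_k=\sum_j\pm x_j\otimes x_j$, then
this sign is $(-1)^{(\alpha|x)}$ with $x=\sum_jx_j$. Since
$\delta(K)=\Lambda$, every $x\in Q$ occurs. The sign is trivial for all
$\alpha\in Q$ if and only if $x\in2Q^\vee$.
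\end{proof}

\appendix
\section{Tensors of vanishing cycles}

\begin{lemma}\label{span}
If $n$ is even, then the $W$-orbit of $\varphi_1\otimes\varphi_1$ generates
$\Lambda$. If $n$ is odd and $(\varphi_1|\varphi_2)=1$, then the $W$-orbit of
$\varphi_1\wedge\varphi_2$ generates $\Lambda$.
\end{lemma}
\begin{proof}
The case $N=1$ is clear, so let $N\geq2$. Since $\Lambda$ is finitely
generated, it is enough to prove the lemma modulo each prime $p$. Put
$V=\overline Q/p\overline Q$, and let $\mathcal R\subset V$ be the image of
the set of vanishing cycles. Call $\varphi,\psi\in\mathcal R$
{\em neighbors} if $(\varphi|\psi)\neq0$ in $\mathbb F_p$. We claim that the
neighbors of any $\psi\in\mathcal R$ span $V$.

By (V2) and (V3) every element has a neighbor, so $\psi$ and $-\psi$ lie in
the same component of the resulting graph. Either $w_\varphi\psi=\psi$, or
both $\psi$ and $w_\varphi\psi$ are neighbors of $\varphi$. Thus $W$
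preserves each component, and the graph is connected by (V2). There is no
shortest path $\psi,\eta,\zeta,\varphi$ of length $3$, because $w_\eta\zeta$
would be a common neighbor of $\psi$ and $\varphi$. So if $\varphi$ is not a
neighbor of $\psi$, then the two have a common neighbor $\eta$. In that case
$\varphi=w_\eta\varphi+(\varphi|\eta)\eta$ is a combination of two neighbors
of $\psi$. Since $\mathcal R$ spans $V$, the claim follows.

Let $n$ be even. A homomorphism $\Lambda\to\mathbb F_p$ is determined by its
values $f(x)$ on the tensors $x\otimes x$, and $f$ is a quadratic form on
$V$. Let $b(x,y)=f(x+y)-f(x)-f(y)$. If the homomorphism vanishes on the
orbit, then $f$ vanishes on $\mathcal R$. For neighbors $\varphi,\psi$ we get
$0=f(w_\varphi\psi)=-(\psi|\varphi)\,b(\varphi,\psi)$. By the claim, $b=0$.
So $f$ is additive, and it vanishes on a set of generators. Hence $f=0$.

Let $n$ be odd. Let $J\subset\bigwedge^2V$ be the span of the orbit, and let
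$\Pi\subset V$ be the plane spanned by $\varphi_1,\varphi_2$. Put
$V_y=\{x\in V:x\wedge y\in J\}$, so that $V_{wy}=wV_y$. If $y\in\Pi$, then
$V_y$ contains $\Pi$, and so it is stable under $w_{\varphi_1}$ and
$w_{\varphi_2}$. These transformations generate $\operatorname{SL}(\Pi)$ on
$\Pi$. Therefore $V_y=V_{\varphi_1}$ for all non-zero $y\in\Pi$. If $\eta$ is
a neighbor of $\varphi_1$, then
\[
(1-w_\eta)(\varphi_1\wedge\varphi_2)=\eta\wedge y,\qquad
y=(\varphi_1|\eta)\varphi_2-(\varphi_2|\eta)\varphi_1\neq0,
\]
so $\eta\in V_{\varphi_1}$. By the claim $V_{\varphi_1}=V$. By (V2),
$V_\varphi=V$ for all $\varphi\in\mathcal R$, hence $J=\bigwedge^2V$.
\end{proof}

\end{document}
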